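\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fr{{\mathfrak r}}
\newcommand\aff{{\rm aff}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
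\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}

\title{Automorphism groups of anti-affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every irreducible family of automorphisms through the identity
generates an algebraic group, for any normal variety in characteristic $0$
whose regular functions are all constant. The main step is that the Lie algebra
of vector fields has a solvable ideal of finite codimension; this also holds for
every complex manifold without non-constant holomorphic functions. As an
application, we extend the affinization theorem from homogeneous spaces to all
varieties which are homogeneous under their connected automorphism group. In
particular, a variety on which this group is doubly transitive is quasi-affine
or a projective space.
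\end{abstract}

\section{Introduction and statement of the results}
\label{sec:intr}

We work over an algebraically closed field $k$ of characteristic $0$. The
connected automorphism group $\Aut^0(X)$ of a variety $X$ consists of the
automorphisms that can be joined to the identity within an irreducible algebraic
family. If $X$ is complete, then $\Aut^0(X)$ is an algebraic group (see
\cite{Ramanujam,MO}). For affine varieties, this fails badly: the two
one-parameter groups $(x,y) \mapsto (x + ty^2,y)$ and
$(x,y) \mapsto (x,y + tx^2)$ of the plane lie in no common algebraic group.
One may ask whether regular functions are the only source of such behavior.
We show that they are.

Recall that $X$ is \emph{anti-affine} if $\cO(X) = k$. Anti-affine varieties
arise naturally in the theory of algebraic groups. A subgroup $H$ of an affine
algebraic group $G$ is epimorphic exactly when $G/H$ is anti-affine (see
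\cite[Thm.~1]{BB} and \cite[Thms.~1, 2]{Brion}). Moreover, Brion proved that
every homogeneous space is fibered in anti-affine homogeneous spaces over a
quasi-affine one (see \cite[Thm.~5]{Brion}).

The finiteness theorems behind the complete case do not hold for anti-affine
varieties. In particular, the Lie algebra $\Vect(X)$ of global vector fields may
have infinite dimension (Example \ref{ex:inf}). Our first result provides a
substitute. We say that a Lie algebra is \emph{virtually solvable} if it has a
solvable ideal of finite codimension.

\begin{theorem}\label{thm:vect}
The Lie algebra $\Vect(X)$ is virtually solvable in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $X$ is a normal anti-affine variety.
\item[{\rm (ii)}] $X$ is a connected complex manifold on which every holomorphic
function is constant, and $\Vect(X)$ consists of the holomorphic vector fields.
\end{enumerate}
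\end{theorem}

The proof occupies Sections \ref{sec:aux} and \ref{sec:vect}. The absence of
functions yields a degree map on divisors, which plays the part of a complete
curve in general position; this is close to the notion of globally valued field
of \cite{BDHS}. We then bound the jets of vector fields along the directions of
positive slope, and treat the directions of slope zero by induction. Counting
jets along a positive foliation is an idea of Bogomolov--McQuillan and Bost,
developed by Campana and P\u{a}un (see \cite{BM,Bost,CP}).

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a normal anti-affine variety. Then every irreducible family of
automorphisms of $X$ containing the identity generates a connected algebraic
group. In particular, any finite collection of connected algebraic subgroups of
$\Aut(X)$ generates an algebraic group, and $\Aut^0(X)$ is the directed union of
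its connected algebraic subgroups.
\end{theorem}

We deduce it from Theorem \ref{thm:vect} in Section \ref{sec:main}. In the
terminology of \cite[\S 1.1, \S 1.6]{CKRS}, the group $\Aut^0(X)$ is tempered,
or equivalently nested. Beyond complete varieties, the closest results known to
us concern the opposite extreme and carry an assumption on the group. Cantat,
Kraft, Regeta and van Santen obtain the same conclusion for a family generating
a solvable group of automorphisms of a quasi-affine variety (see
\cite[\S 1.2]{CKRS}, and \cite{CRX} for the commutative case). Affine varieties
with nested automorphism group are studied in \cite{PR}.

Theorem \ref{thm:main} carries much of the structure theory of algebraic groups
over to $\Aut^0(X)$:

\begin{corollary}\label{cor:str}
Let $X$ be a normal anti-affine variety.
\begin{enumerate}
\item[{\rm (i)}] We have $\Aut^0(X) = U \cdot G$, where $G$ is a connected
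algebraic subgroup, and $U$ is a normal subgroup which is a directed union of
unipotent algebraic groups.
\item[{\rm (ii)}] There is a connected reductive subgroup of $\Aut^0(X)$ which
contains a conjugate of every other one.
\item[{\rm (iii)}] For any $m \geq 1$, each orbit of $\Aut^0(X)$ in $X^m$ is an
orbit of some connected algebraic subgroup.
\end{enumerate}
\end{corollary}

We now turn to the varieties on which $\Aut^0(X)$ acts transitively. Besides the
homogeneous spaces of connected algebraic groups, they include all smooth
flexible varieties, and in general they admit no transitive action of an
algebraic group (see \cite{AFKKZ,ASZ}). Our last theorem extends the fibration
of \cite[Thm.~5]{Brion} to this class, with fibers of the same kind as there.

\begin{theorem}\label{thm:aff}
Let $X$ be a variety on which $\Aut^0(X)$ acts transitively, and
$\varphi : X \to \Spec \cO(X)$ the affinization morphism.
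\begin{enumerate}
\item[{\rm (i)}] The image $Y$ of $\varphi$ is open, and is a smooth
quasi-affine variety with $\cO(Y) = \cO(X)$. The morphism $\varphi : X \to Y$
is smooth.
\item[{\rm (ii)}] The fibers of $\varphi$ over the points of $Y$ are isomorphic
to a single anti-affine homogeneous space $G/H$, where $G$ is a connected
algebraic group.
\end{enumerate}
\end{theorem}

Whenever $G$ is affine, $H$ is thus an epimorphic subgroup. We prove Theorem
\ref{thm:aff} in Section \ref{sec:aff}, together with the following consequence.

\begin{corollary}\label{cor:two}
If $\Aut^0(X)$ acts transitively on the pairs of distinct points of a variety
$X$, then $X$ is quasi-affine or a projective space.
\end{corollary}

Infinitely transitive actions of connected groups are usually studied on
quasi-affine varieties. By Corollary \ref{cor:two}, they occur nowhere else.

Two questions are left open. Theorem \ref{thm:vect} (i) holds in positive
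characteristic for a simpler reason (Remark \ref{rem:p}), but we do not know
whether Theorem \ref{thm:main} does. Also, we do not know whether an
automorphism of a normal anti-affine variety which preserves an ample line
bundle lies in an algebraic group, as it does in the projective case.

\medskip

\noindent
{\bf Notation and conventions.}
A \emph{variety} is an integral separated scheme of finite type over $k$, and
points are closed unless stated otherwise. A vector field on $X$ is a
$k$-derivation of $\cO_X$.

A \emph{family} of automorphisms of $X$ is a variety $S$ together with an
automorphism of $S \times X$ over $S$. We use the same letter for a point of $S$
and for the corresponding automorphism of $X$. The family is \emph{unital} if
the identity is one of its members. We write $ST$ for the family of composites,
parameterized by $S \times T$, and $S^{-1}$ for the family of inverses.

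A \emph{connected algebraic subgroup} of $\Aut(X)$ is a connected algebraic
group $G$ acting faithfully on $X$. Any family with members in $G$ comes from a
morphism to $G$ (see \cite{Ramanujam}); in particular, inclusions of such
subgroups are closed immersions. We denote by $G_{\aff}$ the largest connected
affine subgroup of $G$, and by $R_u(G)$ the unipotent radical of $G_{\aff}$.

\section{Some auxiliary results}
\label{sec:aux}

A virtually solvable Lie algebra has a largest solvable ideal, its
\emph{radical}. The quotient by the radical is finite-dimensional and
semi-simple.

\begin{lemma}\label{lem:ext}
Let $\fa$ be an ideal of a Lie algebra $\fg$. If $\fa$ and $\fg/\fa$ are
virtually solvable, then so is $\fg$.
\end{lemma}

\begin{proof}
We first check that the radical $\fr$ of $\fa$ is stable under any derivation
$\delta$ of $\fa$. Let $w$ be the iterated bracket in $N = 2^n$ variables which
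defines the $n$th derived algebra, where $n$ is so large that $w$ vanishes on
$\fr$. For $x_1,\ldots,x_N \in \fr$, the Leibniz rule gives
\[ 0 = \delta^N w(x_1,\ldots,x_N) \equiv
N! \, w(\delta x_1,\ldots,\delta x_N) \pmod{\fr}. \]
So $(\fr + \delta \fr)/\fr$ is a solvable ideal of $\fa/\fr$, and hence is zero.

Thus, $\fg$ acts on $\fa/\fr$. Intersect the kernel of this action with the
preimage of the radical of $\fg/\fa$. The resulting ideal has finite
codimension, meets $\fa$ in $\fr$, and has solvable image in $\fg/\fa$. So it is
solvable.
\end{proof}

Next, consider a field $K \supset k$ and a family $\cV$ of surjective valuations
$v : K^* \to \bZ$, with valuation rings $\cO_v$ and uniformizers $\pi_v$, such
that
\begin{equation}\label{eq:anti}
\bigcap_{v \in \cV} \cO_v = k.
\end{equation}
(If $\cV$ is empty, this means that $K = k$.) A \emph{divisor} is any map
$\cV \to \bZ$; its support may be infinite. Each $f \in K^*$ has a principal
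divisor $\dv(f) : v \mapsto v(f)$, and each $f \in K$ has a polar divisor
$(f)_\infty : v \mapsto \max(0,-v(f))$.

A \emph{face} is a monoid $I$ of effective divisors such that
$0 \leq D \leq D' + \dv(f)$ with $D' \in I$ and $f \in K^*$ implies $D \in I$.
The smallest face containing an effective divisor $M$ is
\[ I(M) = \{ D \geq 0 \mid D \leq nM + \dv(f)
\text{ for some } n \geq 0, \ f \in K^* \}. \]
For the rest of this section, we fix an effective divisor $M$ such that
\begin{equation}\label{eq:big}
M \neq 0 \quad \text{and} \quad (f)_\infty \in I(M) \text{ for all } f \in K.
\end{equation}
The divisors $D$ with $|D| \in I(M)$ form a group $\Lambda$, which contains all
principal divisors.

\begin{lemma}\label{lem:alpha}
There is a homomorphism $\alpha : \Lambda \to \bR$ which vanishes on principal
divisors, is non-negative on effective divisors, and satisfies $\alpha(M) = 1$.
\end{lemma}

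\begin{proof}
For $D \in \Lambda \otimes \bQ$, let $p(D)$ be the infimum of those $t \in \bQ$
such that $D \leq tM + P$, where $P$ is a rational multiple of a principal
divisor. Such $t$ exist by the definition of $\Lambda$.

If $0 \leq tM + P$ with $t < 0$, then $\dv(f) \geq nM$ for some $f \in K^*$ and
$n > 0$. Then $f \in k$ by \eqref{eq:anti}, so $M = 0$, a contradiction. Thus,
$p(0) = 0$. Adding inequalities for $D$ and $-D$, we see that $p$ is finite. It
is clearly sublinear. The Hahn--Banach theorem, whose proof applies to
$\bQ$-vector spaces, yields a $\bQ$-linear map
$\alpha : \Lambda \otimes \bQ \to \bR$ with $\alpha \leq p$. This map has the
required properties, since $p(\pm P) \leq 0$, $p(\pm M) \leq \pm 1$, and
$p(-D) \leq 0$ for $D \geq 0$.
\end{proof}

We fix such a map $\alpha$. A \emph{bundle} is a finite-dimensional $K$-vector
space $V$ equipped with an $\cO_v$-lattice $V_v$ for each $v \in \cV$, such that
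for some basis $e_1,\ldots,e_s$ and some $D \in I(M)$, we have
\[ \pi_v^{D(v)} \bigoplus_i \cO_v e_i \subset V_v \subset
\pi_v^{-D(v)} \bigoplus_i \cO_v e_i \quad \text{for all } v \in \cV. \]
By \eqref{eq:big}, this then holds for every basis, with a suitable $D$. So
subspaces, quotients, duals, tensor products and exterior powers of bundles are
bundles, for the induced lattices. A \emph{morphism} of bundles is a linear map
which sends each lattice into the corresponding one.

For $0 \neq x \in V$, let $v(x)$ be the largest $n$ such that
$x \in \pi_v^n V_v$. The \emph{degree} of $V$ is
\[ \deg V := \alpha\bigl(v \mapsto v(e_1 \wedge \cdots \wedge e_s)\bigr). \]
It does not depend on the basis. We have $\deg V = \deg W + \deg V/W$ for any
subspace $W$, as well as $\deg V^* = -\deg V$, and
$\deg(V \otimes L) = \deg V + \dim V \cdot \deg L$ if $\dim L = 1$. Also,
$\deg V \leq \deg V'$ whenever there is a bijective morphism $V \to V'$. Applied
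to $W/(W \cap W') \to (W + W')/W'$, this gives
\begin{equation}\label{eq:mod}
\deg W + \deg W' \leq \deg(W + W') + \deg(W \cap W').
\end{equation}

The next lemma is a form of the tensor product theorem for slopes. We follow the
method of Ramanan and Ramanathan \cite{RR}.

\begin{lemma}\label{lem:tensor}
Let $V$ be a bundle whose non-zero subspaces all have negative degree. Then
there exists $\varepsilon > 0$ such that $\deg W \leq - m \varepsilon \dim W$
for all $m \geq 0$ and all subspaces $W \subset V^{\otimes m}$.
\end{lemma}

\begin{proof}
We begin with $m = 1$. Suppose that for some $s \geq 1$, the degrees of the
$s$-dimensional subspaces have supremum $0$, and take $s$ maximal. This supremum
is not attained. So for any $\eta > 0$, there are two distinct subspaces $W,W'$
of dimension $s$ and degree $> -\eta$. Then $\deg(W + W') > -2\eta$ by
\eqref{eq:mod}, which contradicts the maximality of $s$ as $\eta$ tends to $0$.
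Thus, we may choose $\varepsilon > 0$ such that
$\deg W \leq -\varepsilon \dim W$ for all $W \subset V$.

If $W \subset V^{\otimes m}$ has dimension $s$, then antisymmetrization is an
injective morphism $\bigwedge^s W \to V^{\otimes ms}$. So it suffices to show
that $\deg(Kt) \leq -N\varepsilon$ for all $N \geq 1$ and
$0 \neq t \in V^{\otimes N}$.

The vector $t$ is unstable under $\GL(V)$. By \cite[Thm.~4.2]{Kempf}, it has an
optimal destabilizing one-parameter subgroup defined over $K$, for the standard
norm. Let $V = \bigoplus_{a \in \bZ} V^a$ be the associated grading, and $t_w$
the non-zero component of $t$ of lowest weight $w$. By \cite[Prop.~1.12]{RR},
there exist integers $c,d > 0$ and a homogeneous polynomial $F$ of degree $d$ on
the weight space $(V^{\otimes N})^w$ such that $F(t_w) \neq 0$ and
\begin{equation}\label{eq:semi}
F(gx) = \prod_a \det(g_a)^{ca} \, F(x)
\quad \text{for all } g = (g_a) \in \prod_a \GL(V^a).
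\end{equation}
The space of polynomials satisfying \eqref{eq:semi} is defined over $\bQ$, so we
may assume that $F$ has rational coefficients in bases of the $V^a$. As $F(gx)$
is polynomial in $g$, only weights $a \geq 0$ occur. Taking for $g$ a scalar, we
obtain $dN = c \sum_a a \dim V^a$.

Consider the subspaces $V^{\geq a}$ and the bundles
$\gr^a := V^{\geq a}/V^{\geq a+1}$. The induced filtration of $V^{\otimes N}$
has graded piece
\[ \bigoplus_{a_1 + \cdots + a_N = w} \gr^{a_1} \otimes \cdots \otimes \gr^{a_N} \]
in weight $w$; let $\bar t$ be the class of $t$ in this piece. By
\eqref{eq:semi}, $F$ defines a map from this piece to the line
$L := \bigotimes_a (\det \gr^a)^{\otimes ca}$, given by the same formula in any
bases of the $\gr^a$. For each $v$, we compute it in a basis of $V_v$ adapted to
the filtration, and find $v(F(\bar t)) \geq d \, v(t)$. Since
$F(\bar t) \neq 0$, this yields
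\[ d \deg(Kt) \leq \deg L = c \sum_{a \geq 1} \deg V^{\geq a}
\leq -c\varepsilon \sum_a a \dim V^a = -dN\varepsilon. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:vect}}
\label{sec:vect}

We first state a version of the theorem which is suited to induction. Let $K$
and $\cV$ satisfy \eqref{eq:anti}. Let $\fg$ be a Lie algebra over $k$ which
acts on $K$ by $k$-derivations, not necessarily faithfully, and preserves every
$\cO_v$.

For $\phi \in \Hom_k(\fg,K)$, put $v(\phi) := \inf_{\xi \in \fg} v(\phi(\xi))$.
Let $B$ be the $K$-vector space of those $\phi$ such that $v(\phi) > -\infty$
for all $v$. Each $\phi \in B$ has a polar divisor
$(\phi)_\infty : v \mapsto \max(0,-v(\phi))$. For $f \in K$ and $\xi \in \fg$,
we set
\[ df(\xi) := \xi(f), \quad \nabla_\xi \phi := \xi \circ \phi, \quad
R_\xi \phi := \phi \circ \ad \xi, \quad L_\xi := \nabla_\xi - R_\xi. \]
Since $\xi$ preserves $\cO_v$ and $\xi(f) = -f^2 \xi(1/f)$ for $f \neq 0$, we
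have
\begin{equation}\label{eq:poles}
(df)_\infty \leq 2 (f)_\infty, \quad
(\nabla_\xi \phi)_\infty \leq 2 (\phi)_\infty, \quad
(L_\xi \phi)_\infty \leq 2 (\phi)_\infty.
\end{equation}
A \emph{space of forms} is a finite-dimensional $K$-subspace $\Omega \subset B$
which contains every $df$ and is stable under every $L_\xi$. Its annihilator
$\Omega^\perp \subset \fg$ is an ideal, since
$\omega([\xi,\eta]) = \xi(\omega(\eta)) - (L_\xi \omega)(\eta)$.

\begin{proposition}\label{prop:forms}
For any space of forms $\Omega$, the Lie algebra $\fg/\Omega^\perp$ is virtually
solvable.
\end{proposition}

Let us check that this implies Theorem \ref{thm:vect}. Take $\fg = \Vect(X)$,
and let $K$ be the field of rational functions in case (i), and of meromorphic
functions in case (ii). Let $\cV$ consist of the orders of vanishing along the
irreducible hypersurfaces of $X$; in case (ii), we discard those which are
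trivial on $K$ and normalize the others. Then $\fg$ preserves each $\cO_v$, and
\eqref{eq:anti} holds because a function without poles on a normal variety or a
manifold is regular.

Choose $\xi_1,\ldots,\xi_r \in \fg$ which are linearly independent at a general
point, with $r$ maximal. By Cramer's rule, each $\xi \in \fg$ is uniquely
written as $\sum_i \omega_i(\xi) \xi_i$ with $\omega_i(\xi) \in K$, and the
poles of $\omega_i(\xi)$ are bounded by the zeros of
$\xi_1 \wedge \cdots \wedge \xi_r$. Thus, $\omega_i \in B$. Moreover,
\[ df = \sum_i \xi_i(f) \, \omega_i, \qquad
L_\xi \omega_i = - \sum_j \omega_i([\xi,\xi_j]) \, \omega_j. \]
So the $\omega_i$ span a space of forms with zero annihilator, as required.

\medskip

The proof of Proposition \ref{prop:forms} uses the following construction twice.

\begin{lemma}\label{lem:face}
Let $\Omega$ be a space of forms and $I$ a face. Put
\[ K_I := \{ f \in K \mid (f)_\infty \in I \}, \qquad
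\Omega_I := \{ \omega \in \Omega \mid (\omega)_\infty \in I \}. \]
Then $K_I$ is a $\fg$-stable subfield of $K$. It satisfies \eqref{eq:anti} for
the non-trivial restrictions of the $v \in \cV$, suitably normalized. Moreover,
$\Omega_I$ is a space of forms over $K_I$, and
$\dim_{K_I} \Omega_I = \dim_K K\Omega_I$.
\end{lemma}

\begin{proof}
Clearly, $K_I$ is a ring containing $k$; it is a field since
$(1/f)_\infty = (f)_\infty + \dv(f)$. Also, $\Omega_I$ is a $K_I$-subspace of
$\Hom_k(\fg,K_I)$. The stability assertions and the inclusion
$dK_I \subset \Omega_I$ follow from \eqref{eq:poles}. Finally, $K_I$-valued
functions which are linearly independent over $K_I$ remain so over $K$.
\end{proof}

We also need suitable bases of a finite-dimensional subspace $W \subset B$.
Choose $\xi_1,\ldots,\xi_s \in \fg$ whose evaluation maps form a basis of $W^*$,
and call the dual basis $\omega_1,\ldots,\omega_s$ a \emph{reduced basis} of
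$W$. Then $\phi = \sum_i \phi(\xi_i) \omega_i$ for all $\phi \in W$. Hence
$W_v := \{ \phi \in W \mid v(\phi) \geq 0 \}$ is a lattice contained in
$\bigoplus_i \cO_v \omega_i$. Its colength $\Delta(v)$ defines a divisor
$\Delta$ such that
\begin{equation}\label{eq:delta}
(\omega_i)_\infty \leq \Delta \leq \sum_j (\omega_j)_\infty
\quad \text{for all } i.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
We argue by induction on $r := \dim \Omega$. Let $\omega_1,\ldots,\omega_r$ be a
reduced basis of $\Omega$, dual to $\xi_1,\ldots,\xi_r$, and put
$M := \sum_i (\omega_i)_\infty$. If $M = 0$, then the $\omega_i$ take their
values in $k$, and hence $\fg/\Omega^\perp$ is finite-dimensional. So we may
assume that $M \neq 0$.

\smallskip

\emph{Step 1: reduction to the case where \eqref{eq:big} holds.}
Let $I := I(M)$. Since the $\omega_i$ lie in $\Omega_I$, replacing $(K,\Omega)$
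with $(K_I,\Omega_I)$ changes neither $r$ nor $\Omega^\perp$, and the $\omega_i$
still form a reduced basis. For $f \in K_I$, we have
$(f)_\infty \leq nM + \dv(g)$ for some $n \geq 0$ and $g \in K^*$. Then
$(g)_\infty \leq nM$, and hence $g \in K_I$. The inequality persists when the
valuations are restricted to $K_I$ and normalized, and $M$ remains non-zero. So
we may assume \eqref{eq:big}, and fix $\alpha$ as in Lemma \ref{lem:alpha}.

The $\phi \in B$ with $(\phi)_\infty \in I(M)$ form a subspace $B_M$, which
contains $\Omega$ and is stable under the $\nabla_\xi$. By \eqref{eq:delta},
every finite-dimensional subspace $W \subset B_M$ is a bundle, and
\begin{equation}\label{eq:neg}
\deg W = -\alpha(\Delta) \leq 0.
\end{equation}
For $W = \Omega$ we have $M \leq r\Delta$, so that $\deg \Omega < 0$.

\smallskip

\emph{Step 2: the forms of degree zero.}
The set $I_0 := \{ D \in I(M) \mid \alpha(D) = 0 \}$ is a face. Put
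$\Omega' := K\Omega_{I_0}$. This space has a basis $(\phi_j)$ in $\Omega_{I_0}$,
so $\deg \Omega' \geq -\sum_j \alpha((\phi_j)_\infty) = 0$. Thus,
$\deg \Omega' = 0$. Conversely, if $W \subset \Omega$ has degree $0$, then any
reduced basis of $W$ lies in $\Omega_{I_0}$ by \eqref{eq:delta} and
\eqref{eq:neg}; so $W \subset \Omega'$. It follows that \emph{every non-zero
subspace of $\Omega/\Omega'$ has negative degree.}

Let $\fa$ be the annihilator of $\Omega'$ in $\fg$. Since
$\Omega' \neq \Omega$, Lemma \ref{lem:face} and the induction assumption show
that $\fa$ is an ideal and $\fg/\fa$ is virtually solvable. By Lemma
\ref{lem:ext}, it remains to show that $\fa/\Omega^\perp$ is virtually solvable.

\smallskip

\emph{Step 3: the derivatives of $\Omega$ in the remaining directions span a
finite-dimensional space.}
Consider the bundle $E := (\Omega/\Omega')^* \subset \Omega^*$. Each $e \in E$
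defines a derivation $f \mapsto e(df)$ of $K$. Composition with this derivation
is the operator
\[ \nabla_e = \sum_i e(\omega_i) \nabla_{\xi_i} : B_M \longrightarrow B_M. \]
If $e \in E_v$, then the derivation preserves $\cO_v$, because
$d\cO_v \subset \Omega_v$. So $v(\phi) \geq 0$ implies
$v(\nabla_e \phi) \geq 0$.

Put $J_{-1} := 0$ and $J_0 := \Omega$. For $m \geq 1$, let $J_m$ be the $K$-span
of $J_{m-1}$ and all $\nabla_e J_{m-1}$, where $e \in E$. Put
$Q_m := J_m/J_{m-1}$. By the Leibniz rule, $(e,\phi) \mapsto \nabla_e \phi$
induces a surjective linear map $E \otimes Q_{m-1} \to Q_m$. Thus, each $J_m$ is
finite-dimensional, and we obtain surjective morphisms of bundles
\[ E^{\otimes m} \otimes \Omega \longrightarrow Q_m. \]

By Lemma \ref{lem:tensor} and duality, there exists $\varepsilon > 0$ such that
every quotient $Q$ of $E^{\otimes m}$ satisfies
$\deg Q \geq m\varepsilon \dim Q$. Choose a complete flag in $\Omega$, and
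$c \in \bR$ such that its one-dimensional subquotients $L_j$ have degree at
least $-c$. This flag induces a filtration of $Q_m$, whose $j$th graded piece
receives a surjective morphism from $E^{\otimes m} \otimes L_j$. Hence
$\deg Q_m \geq (m\varepsilon - c) \dim Q_m$. Together with \eqref{eq:neg}, this
gives
\[ 0 \geq \deg J_n \geq \sum_{m=0}^n (m\varepsilon - c) \dim Q_m
\quad \text{for all } n. \]
So $Q_m = 0$ for $m \gg 0$. Thus, $J := \bigcup_m J_m$ is finite-dimensional,
and stable under all $\nabla_e$.

\smallskip

\emph{Step 4: a trace argument.}
Let $\xi \in \fa$. Evaluation at $\xi$ is an element $e \in E$, and
$\nabla_e = \nabla_\xi$. Therefore
\[ R_\xi \Omega \subset \nabla_\xi \Omega + L_\xi \Omega \subset J. \]
The operator $R_\xi$ is $K$-linear and commutes with every $\nabla_{e'}$,
$e' \in E$. So it preserves $J$, and $\rho(\xi) := -R_\xi|_J$ defines a
representation $\rho : \fa \to \End_K(J)$. Also, $v(R_\xi \phi) \geq v(\phi)$,
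so that $\rho(\fa)$ preserves each lattice $J_v$. Consequently,
\[ \beta(\xi,\eta) := \tr(\rho(\xi)\rho(\eta)) \in \bigcap_v \cO_v = k
\quad \text{for all } \xi,\eta \in \fa. \]

The kernel $\fb$ of the invariant form $\beta$ is an ideal of $\fa$. If
$\rho(\eta_1),\ldots,\rho(\eta_N)$ span $K\rho(\fa)$, then $\fb$ is the common
kernel of the $k$-valued linear forms $\beta(\cdot,\eta_j)$. Hence $\fb$ has
finite codimension in $\fa$. By Cartan's criterion over $K$, the Lie algebra
$K\rho(\fb)$ is solvable. Finally, $\rho(\xi) = 0$ implies
$[\xi,\fg] \subset \Omega^\perp$. So the image of $\fb$ in $\fa/\Omega^\perp$ is
solvable.
\end{proof}

\begin{remark}\label{rem:p}
Let $X$ be normal and anti-affine over an algebraically closed field $k$ of
characteristic $p > 0$, with function field $K$. The $k$-subalgebra
$A \subset \End_{K^p}(K)$ generated by $\Vect(X)$ preserves each
$\cO_v^p$-lattice $\cO_v$. So the eigenvalues of its elements lie in $k$. Extend
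scalars to an algebraic closure of $K^p$. By Burnside's theorem and the
non-degeneracy of the trace form, $A$ acts on each composition factor through a
finite-dimensional $k$-algebra. Thus, $\Vect(X)$ has a nilpotent ideal of finite
codimension.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $S$ be a unital family, and $\Gamma \subset \Aut(X)$ the group that it
generates. Replacing $S$ with a resolution of singularities of $SS^{-1}$, we may
assume that $S$ is smooth and that its set of members is stable under inversion.
Then $\Gamma$ is the increasing union of the sets of members of the $S^n$.

We recall some facts about a smooth family $T$. Each tangent vector $\tau$ at
$t \in T$ defines $\theta(\tau) \in \Vect(X)$, whose value at $tx$ is the
derivative of $t' \mapsto t'x$ along $\tau$. For any open $T' \subset T$, the
vector fields on $T' \times X$ which are tangent to the fibers over $T'$ form
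the space $\cO(T') \otimes \Vect(X)$. This has two consequences. First, the
$\theta(\tau)$, for all $t$ and $\tau$, span a finite-dimensional space
$\Theta_T$. Second, for $\xi \in \Vect(X)$, the push-forward maps
$t \mapsto t \cdot \xi$ and $t \mapsto t^{-1} \cdot \xi$ are morphisms from $T$
to finite-dimensional subspaces of $\Vect(X)$. Their differentials are
\begin{equation}\label{eq:diff}
\tau \longmapsto -[\theta(\tau), t \cdot \xi]
\qquad \text{and} \qquad
\tau \longmapsto t^{-1} \cdot [\theta(\tau), \xi].
\end{equation}

Let $\fg$ be the span of $\Gamma \cdot \Theta_S$. By the chain rule,
$\Theta_{S^n} \subset \fg$ for all $n$. By \eqref{eq:diff}, every
$\Gamma$-stable subspace of $\Vect(X)$ is stable under $\ad \Theta_S$, and hence
under $\ad \fg$. In particular, $\fg$ is a Lie subalgebra of $\Vect(X)$. It is
virtually solvable by Theorem \ref{thm:vect}.

\begin{lemma}\label{lem:finite}
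The Lie algebra $\fg$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $\fr_0$ be the radical of $\fg$, and $\fr_{i+1} := [\fr_i,\fr_i]$. These are
$\Gamma$-stable ideals, and $\fr_i = 0$ for $i \gg 0$. Assuming that $\fg/\fr_i$
is finite-dimensional, we show that so is $\bar\fg := \fg/\fr_{i+1}$.

Consider the abelian ideal $A := \fr_i/\fr_{i+1}$ of $\bar\fg$, and let
$x \in A$. The differential at $t$ of the morphism $S^n \to A$,
$t \mapsto t \cdot x$ has its image in $[\bar\fg, t \cdot x]$, and this space
has dimension at most $\dim \bar\fg/A$. The closures of the $S^n \cdot x$
therefore form an increasing sequence of varieties of bounded dimension, which
must be stationary. So the span of $\Gamma \cdot x$ is finite-dimensional. Being
$\Gamma$-stable, it is an ideal of $\bar\fg$. Thus, $A$ is a directed union of
finite-dimensional ideals.

Choose a finite-dimensional subspace $C \subset \bar\fg$ which contains the
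image of $\Theta_S$ and satisfies $C + A = \bar\fg$. Then
$[C,C] \subset C + A'$ for some finite-dimensional ideal $A' \subset A$ of
$\bar\fg$. So $\fh := C + A'$ is a finite-dimensional subalgebra. The map
$s \mapsto s^{-1} \cdot \fh$ is a morphism from $S$ to a Grassmannian, and its
differential vanishes by \eqref{eq:diff}. It is therefore constant, with value
$\fh$. Thus, $\fh$ is $\Gamma$-stable and contains the image of $\Theta_S$.
Hence $\fh = \bar\fg$.
\end{proof}

It remains to give $\Gamma$ the structure of an algebraic group. This is a
variant of Ramanujam's theorem (see \cite{Ramanujam}, and \cite{KZ} for affine
varieties); we include a direct argument.

Let $d := \dim \fg$ and $x \in X^m$. The morphisms $S^n \to X^m$,
$t \mapsto tx$ have rank at most $d$. So the closures $Z_n$ of their images are
irreducible of dimension at most $d$. If $Z_n = Z_{n+1}$, then $Z_n$ is
$\Gamma$-stable. Thus, $Z_d$ is the closure of the orbit $\Gamma x$. This orbit
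contains a dense open subset of $Z_d$, and hence is open in $Z_d$. In
particular, $\Gamma x$ is a variety, and its function field is a subfield of
$k(S^d)$.

These subfields increase when points are added to the tuple $x$. Their union is
finitely generated, being a subfield of $k(S^d)$; so it equals $k(\Gamma x)$ for
some $x$. For every $y \in X$, the projection $\Gamma(x,y) \to \Gamma x$ is then
birational and equivariant, hence bijective. Thus, the stabilizer of $x$ in
$\Gamma$ is trivial, and we may identify $\Gamma$ with the variety
$G := \Gamma x$. Left translations are automorphisms of this variety.

Choose a dense open subset $S' \subset S^d$ on which the map to $G$ is smooth,
with image $G'$. The two pull-backs of the morphism $S' \times X \to X$ to the
reduced scheme $(S' \times_{G'} S') \times X$ agree on points, and hence are
equal. By descent, the action $G' \times X \to X$ is a morphism. Since the left
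translates of $G'$ cover $G$, the action $G \times X \to X$ is a morphism. So is
the multiplication of $G$, being a restriction of the action on $X^m$. Likewise,
$t \mapsto t^{-1}x$ descends to $G'$; so the inverse map is a morphism on $G'$,
and hence on $G$ by translation. Thus, $\Gamma$ is a connected algebraic
subgroup of $\Aut(X)$. The remaining assertions of Theorem \ref{thm:main} follow
by taking products of families.

\begin{proof}[Proof of Corollary \ref{cor:str}]
(i) and (ii): We adapt the argument used in \cite{KPZ} for unions of affine
algebraic groups. For a connected algebraic subgroup $G$, consider the two
numbers
\[ a(G) := \dim G/G_{\aff}, \qquad \ell(G) := \dim G_{\aff}/R_u(G). \]
The stabilizer in $G$ of a point of $X$ is affine, since it acts faithfully on
some infinitesimal neighborhood of that point. Thus, $a(G) \leq \dim X$. A torus
acting faithfully on $X$ has dimension at most $\dim X$, so $\ell(G)$ is bounded
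as well. Both numbers are non-decreasing under inclusions. Indeed, if
$G \subset G'$, then $G_{\aff}$ is the neutral component of $G \cap G'_{\aff}$;
moreover, every connected reductive subgroup of $G'_{\aff}$ is conjugate to a
subgroup of a given Levi subgroup (see \cite{Mostow}).

By Theorem \ref{thm:main}, we may choose $G$ which maximizes both numbers. Let
$L$ be a Levi subgroup of $G_{\aff}$. For any connected algebraic subgroup
$G' \supset G$, we have $G' = G'_{\aff} \cdot G$ and
$G'_{\aff} = R_u(G') \rtimes L$. Thus, $G' = R_u(G') \cdot G$. If
$G' \subset G''$, then the image of $R_u(G')$ in $G''_{\aff}/R_u(G'') \cong L$
is unipotent and normal, so that $R_u(G') \subset R_u(G'')$. Hence (i) holds for
the union $U$ of the $R_u(G')$. Also, every connected reductive subgroup of
$\Aut^0(X)$ lies in some $G'_{\aff}$, and hence has a conjugate in $L$.

(iii) For $x \in X^m$, the closures of the orbits $Gx$ form a directed family of
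subvarieties, which has a largest member $Z$. For $G$ large, the orbits $Gx$
form a directed family of open subsets of $Z$, which has a largest member as
well. This member is the orbit of $\Aut^0(X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:aff}}
\label{sec:aff}

(i) By homogeneity, $X$ is smooth. Put $R := \cO(X)$. The fraction field of $R$
is contained in $k(X)$, and hence is finitely generated. Choose a finitely
generated subalgebra $A \subset R$ with the same fraction field. By generic
smoothness, there is a non-zero $h \in A$ such that $\Spec A_h$ is smooth and
the morphism $X_h \to \Spec A_h$ is smooth and surjective. A rational function
on $\Spec A_h$ with regular pull-back to $X_h$ is regular, by faithful flatness.
Thus, $R_h = \cO(X_h) = A_h$.

So $\Spec R_h$ is a smooth variety, open in $\Spec R$, over which $\varphi$ is
smooth and surjective. Its preimage is $X_h$. The morphism $\varphi$ is
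$\Aut(X)$-equivariant, and finitely many translates of $X_h$ cover $X$. Hence
$Y$ is a finite union of translates of $\Spec R_h$. It is therefore open, smooth
and of finite type, hence quasi-affine; moreover, $X \to Y$ is smooth. The
composite $R \to \cO(Y) \to \cO(X)$ is the identity and the second map is
injective, so $\cO(Y) = R$.

(ii) Let $y \in Y$ and $F := \varphi^{-1}(y)$. All other fibers are translates
of $F$. We first show that $F$ is anti-affine. The generic fiber $X_\eta$ of
$\varphi$ satisfies $\cO(X_\eta) = k(Y)$, as follows by localizing the equality
$\cO(X_h) = A_h$.

By \cite[Thm.~1]{Popov}, there is a unital family $S$ such that $Sx$ is the
whole $\Aut^0(X)$-orbit of $x$ for every $x$, that is, $Sx = X$. Since
$\cO(S' \times X) = \cO(S') \otimes R$ for any affine open $S' \subset S$, this
family induces a family of automorphisms of $Y$. The morphism $S \to Y$,
$s \mapsto sy$ is surjective. So the generic point of $S$ yields an isomorphism
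\[ F \otimes_k k(S) \cong X_\eta \otimes_{k(Y)} k(S). \]
Taking global functions, we obtain $\cO(F) = k$. In particular, $F$ is
connected, and hence is a smooth variety.

Next, let $x \in F$. The closed subset $S_y := \{ s \in S \mid sy = y \}$
satisfies $S_y x = F$. So $Tx$ is dense in $F$ for some irreducible component
$T$ of $S_y$. For any $t \in T$, the family $t^{-1}T$ restricts to a unital
family of automorphisms of $F$. Thus, the orbit of $x$ under $\Aut^0(F)$
contains a dense open subset of $F$. As this holds for all $x$, any two orbits
meet; so $\Aut^0(F)$ acts transitively. By Corollary \ref{cor:str} (iii), some
connected algebraic group acts transitively on $F$.

\begin{proof}[Proof of Corollary \ref{cor:two}]
We may assume that $\dim X > 0$. A doubly transitive group preserves no
non-trivial partition. So either the fibers of $\varphi$ are points, or $Y$ is a
point. In the first case, $\varphi : X \to Y$ is smooth and bijective, hence an
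isomorphism, and $X$ is quasi-affine.

In the second case, $X$ is anti-affine. By Corollary \ref{cor:str} (iii) with
$m = 2$, some connected algebraic subgroup is doubly transitive. Its center is
trivial, so it is affine. By Knop's classification \cite{Knop}, a variety with a
doubly transitive action of such a group is an affine or a projective space.
Since $\cO(X) = k$, it is a projective space.
\end{proof}

\begin{example}\label{ex:inf}
We show that the unions in Theorem \ref{thm:main} and Corollary \ref{cor:str}
may be infinite, and that Theorem \ref{thm:main} has no holomorphic analogue.

Let $C$ be an elliptic curve, $P$ a line bundle of degree $0$ and infinite order
on $C$, and $L$ a line bundle of degree $1$. Let $X$ be the total space of
$P \oplus L$. Then
\[ \cO(X) = \bigoplus_{i,j \geq 0} H^0(C, P^{-i} \otimes L^{-j}) = k. \]
For each $i \geq 0$, choose a non-zero section $s_i$ of $L \otimes P^{-i}$.
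Writing the points of a fiber as pairs $(x,y)$, we obtain automorphisms
\[ (x,y) \longmapsto \Bigl( x, \ y + \sum_{i=0}^n c_i s_i x^i \Bigr)
\qquad (c_0,\ldots,c_n \in k). \]
So $\Aut^0(X)$ contains vector groups of every dimension, and $\Vect(X)$ has
infinite dimension.

Now let $k = \bC$. Taylor expansion along the fibers shows that the holomorphic
functions on $X$ are constant. Scale the $s_i$ so that $\sum_i s_i x^i$
converges uniformly on compact subsets of the total space of $P$. Then
$\xi := x \, \partial_x$ and $\eta := \sum_i s_i x^i \, \partial_y$ are complete
holomorphic vector fields. The fields
$(\ad \xi)^m \eta = \sum_i i^m s_i x^i \, \partial_y$, where $m \geq 0$, are
linearly independent. Hence the flows of $\xi$ and $\eta$ lie in no
finite-dimensional Lie transformation group, although the Lie algebra of
holomorphic vector fields is virtually solvable by Theorem \ref{thm:vect}.
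\end{example}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg,
\emph{Flexible varieties and automorphism groups},
Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[ASZ22]{ASZ}
I.~Arzhantsev, K.~Shakhmatov, Yu.~Zaitseva,
\emph{Homogeneous algebraic varieties and transitivity degree},
arXiv:2204.08056.

\bibitem[BDHS24]{BDHS}
I.~Ben Yaacov, P.~Destic, E.~Hrushovski, M.~Szachniewicz,
\emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem[BB92]{BB}
F.~Bien, A.~Borel,
\emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I},
C. R. Acad. Sci. Paris S\'er. I \textbf{315} (1992), 649--653.

\bibitem[BM16]{BM}
F.~Bogomolov, M.~McQuillan, \emph{Rational curves on foliated varieties},
in: Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[Bo01]{Bost}
J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields},
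Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[Br17]{Brion}
M.~Brion, \emph{Epimorphic subgroups of algebraic groups},
Math. Res. Lett. \textbf{24} (2017), 1649--1665.

\bibitem[CP19]{CP}
F.~Campana, M.~P\u{a}un,
\emph{Foliations with positive slopes and birational stability of orbifold
cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[CKRS26]{CKRS}
S.~Cantat, H.~Kraft, A.~Regeta, I.~van Santen,
\emph{Solvable automorphism groups of varieties}, arXiv:2605.13515.

\bibitem[CRX23]{CRX}
S.~Cantat, A.~Regeta, J.~Xie,
\emph{Families of commuting automorphisms, and a characterization of the affine
space}, Amer. J. Math. \textbf{145} (2023), 413--434.

\bibitem[Ke78]{Kempf}
G.~Kempf, \emph{Instability in invariant theory},
Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Kn83]{Knop}
F.~Knop, \emph{Mehrfach transitive Operationen algebraischer Gruppen},
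Arch. Math. \textbf{41} (1983), 438--446.

\bibitem[KPZ17]{KPZ}
S.~Kovalenko, A.~Perepechko, M.~Zaidenberg,
\emph{On automorphism groups of affine surfaces},
Adv. Stud. Pure Math. \textbf{75} (2017), 207--286.

\bibitem[KZ24]{KZ}
H.~Kraft, M.~Zaidenberg,
\emph{Algebraically generated groups and their Lie algebras},
J. London Math. Soc. \textbf{109} (2024).

\bibitem[MO67]{MO}
H.~Matsumura, F.~Oort,
\emph{Representability of group functors, and automorphisms of algebraic
schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem[Mo56]{Mostow}
G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[PR19]{PR}
A.~Perepechko, A.~Regeta,
\emph{When is the automorphism group of an affine variety nested?},
arXiv:1903.07699.

\bibitem[Po14]{Popov}
V.~L.~Popov, \emph{On infinite dimensional algebraic transformation groups},
Transform. Groups \textbf{19} (2014), 549--568.

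\bibitem[RR84]{RR}
S.~Ramanan, A.~Ramanathan, \emph{Some remarks on the instability flag},
T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[Ra64]{Ramanujam}
C.~P.~Ramanujam, \emph{A note on automorphism groups of algebraic varieties},
Math. Ann. \textbf{156} (1964), 25--33.

\end{thebibliography}

\end{document}
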